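# Support Size and Uniqueness of the Optimal Input for the AWGN Channel Under Output Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average power constrained Additive White Gaussian Noise (AWGN) channel, with noise variance $\sigma^2$, followed by a quantizer with $K$ bins. Singh, Dabeer and Madhow showed that some optimal input has at most $K+1$ mass points, and conjectured that $K$ suffice. We improve their bound in two ways, both valid at every signal-to-noise ratio (SNR). First, if every bin has width at least $3\sigma$, the optimal input is unique and has at most $K$ mass points. This is sharp, and it covers every one-bit threshold quantizer. Second, for an arbitrary quantizer with thresholds in $[-A\sigma,A\sigma]$, $A\ge1$, every optimal input has $O(A^4)$ mass points, however large $K$ is. For fine quantizers the bound is $O(A^2)$. We do not settle the conjecture between these two regimes.

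## I. Introduction

At high sampling rates a receiver can often afford only a few bits of analog-to-digital conversion (ADC). The quantizer then becomes part of the channel, and a finite constellation replaces the Gaussian distribution as the best input. A designer would like to know how large this constellation is, and whether the quantizer and the SNR determine it.

Singh, Dabeer and Madhow [1], [2] extended a convexity argument of Witsenhausen [3] to show that $K+1$ mass points suffice for $K$ bins. They conjectured that $K$ suffice, proved this for the symmetric one-bit quantizer, and left uniqueness open. For a general one-bit quantizer, Koch and Lapidoth [4] obtained three points. A natural shortcut, which we associate with Rassouli, Varasteh and Gündüz [5], [6], is to apply Witsenhausen's argument to the Lagrangian. This gives a maximizer with $K$ points, but that maximizer may have the wrong power if capacity is affine on an interval of powers.

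The abstract of [5] announces that the conjecture is settled. The announcement is absent from the abstract of the journal version [6], and recent papers [7], [8] still use the bound $K+1$. We have not checked the argument of [5] and do not rely on it. Neither of the following results is implied by the existence of an optimal input with $K$ points.

(a) If all bins have width at least $3\sigma$, the optimal input is *unique* and has at most $K$ mass points, and capacity is strictly concave in the power (Theorem 1). No symmetry is needed, and for $K=2$ the hypothesis is vacuous. The Pulse Amplitude Modulation (PAM) benchmark quantizer of [1] qualifies once $\mathsf{SNR}\ge 3(K^2-1)/4$, which is about $10.5$ dB for $2$ bits and $16.7$ dB for $3$ bits.

(b) For *every* quantizer, the support size is bounded by a polynomial in the dynamic range, independently of $K$ and of the SNR (Theorem 2). Thus adding bits to an ADC of fixed range cannot enlarge the optimal constellation indefinitely.

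Both proofs count the zeros of the Karush-Kuhn-Tucker (KKT) function. Its analytic continuation goes back to Smith [9]. Dytso, Yagli, Poor and Shamai [10] counted zeros to obtain an $O(A^2)$ bound for the unquantized channel with peak amplitude $A$. The new difficulty is that quantization gives the KKT function complex branch points. We avoid them in (a), using the convolution technique of Hirschman and Widder [11], and we turn them into poles in (b).

Section II sets up the model. Sections III and IV prove (a) and (b), and Section V states what remains open.

## II. Channel Model

The channel is $Y=\mathsf Q(X+N)$ with $N\sim\mathcal N(0,\sigma^2)$. The quantizer has thresholds $-\infty=q_0<q_1<\dots<q_K=\infty$, where $K\ge2$. Bin $i$ has width $w_i=q_i-q_{i-1}$, so $w_1=w_K=\infty$.

By scaling, we take $\sigma=1$ except in the statements of the theorems. Logarithms are natural, $\mathrm j=\sqrt{-1}$, and $\partial$ denotes differentiation. Let $\phi$ be the standard normal density and $Q$ its tail probability. The transition probabilities

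$$W_i(x)=\int_{q_{i-1}}^{q_i}\phi(y-x)\,dy \tag{1}$$

extend to entire functions. For $P>0$, the capacity $C(P)$ is the supremum of the mutual information $I(F)$ over inputs with $\int x^2dF\le P$.

We quote two facts from [1], [2]. First, the supremum is attained by some input $F^*$. Second, let $R=(R_i)$ be its output distribution and put $d(x)=\sum_iW_i(x)\log(W_i(x)/R_i)$. Then there is a $\gamma\ge0$ such that

$$f(x):=C(P)+\gamma(x^2-P)-d(x)\ge0\qquad\text{for all real }x. \tag{2}$$

Let $\mathcal Z$ be the set of real zeros of $f$. An input $F$ with finite power $P_F$ and output distribution $R_F$ satisfies $I(F)=\int d\,dF-D(R_F\|R)$, that is,

$$I(F)=C(P)+\gamma(P_F-P)-\int f\,dF-D(R_F\|R). \tag{3}$$

**Lemma 1.** *Every optimal input is supported on $\mathcal Z$ and has output distribution $R$. If $|\mathcal Z|\le K$, only one input has these two properties.*

*Proof:* The first claim follows from (3). Let $\mu$ be the difference of two such inputs. The function $u(y)=\sum_{x\in\mathcal Z}\mu(\{x\})\phi(y-x)$ integrates to zero over each bin, so it has at least $K$ real zeros. But $u/\phi$ is a combination of at most $K$ distinct real exponentials. By Rolle's theorem it has at most $K-1$ zeros unless $\mu=0$. ∎

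It therefore suffices to bound $|\mathcal Z|$. By (2), every point of $\mathcal Z$ is a zero of

$$f'(x)=2\gamma x-\sum_iW_i'(x)\log\frac{W_i(x)}{R_i},\qquad W_i'(x)=\phi(x-q_{i-1})-\phi(x-q_i). \tag{4}$$

We write $e_k(z)=\phi(z-q_k)/\phi(z)=e^{q_kz-q_k^2/2}$. For $0<w\le\infty$, put $M_w(z)=\int_0^we^{zy-y^2/2}dy$. Then, for $1\le k\le K-1$,

$$W_{k+1}(q_k+z)=\phi(z)M_{w_{k+1}}(z),\qquad W_k(q_k+z)=\phi(z)M_{w_k}(-z). \tag{5}$$

The next observation is classical; see Pólya [12].

**Lemma 2.** *If $t\le0$ and $\beta>0$, then $\operatorname{Im}M_w(t+\mathrm j\beta)>0$. Consequently every zero of $W_i$ has real part in $(q_{i-1},q_i)$.*

*Proof:* The function $\omega(y)=e^{ty-y^2/2}$ is strictly decreasing on $[0,\infty)$, so

$$\beta\int_0^w\omega(y)\sin\beta y\,dy=\omega(w)(1-\cos\beta w)-\int_0^w\omega'(y)(1-\cos\beta y)\,dy>0. \tag{6}$$

The boundary term is absent if $w=\infty$. By conjugation and positivity on the real axis, $M_w$ has no zero with $\operatorname{Re}z\le0$. Now use (5). ∎

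## III. $K$ Mass Points Suffice for Wide Bins

We will find a differential operator of order $2K-2$ that maps $f''/\phi$ to a positive function, and then apply Rolle's theorem. Throughout this section,

$$b=2\pi/3,\qquad S=\{z:|\operatorname{Im}z|\le b\}.$$

### A. An Inequality for a Single Bin

**Lemma 3.** *Let $3\le w\le\infty$. Then $M_w$ has no zero in $S$. Let $\Lambda_w=\log M_w$ be the branch on $S$ that is real on the real axis. The function $\psi_w(z)=z\Lambda_w(z)-\Lambda_w'(z)$ has polynomial growth in $S$, and*

$$\mathcal E(t):=\psi_w(t)-\operatorname{Re}\psi_w(t+\mathrm jb)>0\qquad\text{for all real }t.$$

*Proof:* We drop the subscript $w$. Integrating $(y-z)e^{zy-y^2/2}$ gives

$$M'(z)=zM(z)+1-e^{zw-w^2/2}, \tag{7}$$

where the last term is absent if $w=\infty$. For finite $w$, the substitution $y\mapsto w-y$ gives

$$M(z)=e^{zw-w^2/2}M(w-z). \tag{8}$$

Let $T=\min(T_0,w)$, where $\mathsf P(T_0>y)=e^{-y^2/2}$ for $y\ge0$. Then $M(z)=\mathbb E\int_0^Te^{zy}dy$, so

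$$-zM(z)=1-\mathbb E\,e^{zT}. \tag{9}$$

Finally, put $J_\beta(u)=\int_0^u\phi(y)\cos\beta y\,dy$. Completing the square gives

$$\phi(t)\operatorname{Re}\big[e^{-\mathrm j\beta t}M(t+\mathrm j\beta)\big]=J_\beta(t)+J_\beta(w-t),\qquad 0\le t\le w. \tag{10}$$

*Step 1: Zeros and growth.* Let $0<\beta\le b$. The function $J_\beta$ increases on $[0,\frac{\pi}{2\beta}]$ and decreases on $[\frac{\pi}{2\beta},\frac{3\pi}{2\beta}]$. For $u\ge\frac{3\pi}{2\beta}\ge\frac94$,

$$J_\beta(u)\ge\tfrac12e^{-b^2/2}-Q(9/4)>0.043.$$

Hence $J_\beta>0$ on $(0,\infty]$, and $J_b(u)>0.043$ for $u\ge3/4$. Lemma 2, (10) and (8) now exclude zeros in $S$ with $\operatorname{Re}z\le0$, with $0\le\operatorname{Re}z\le w$, and with $\operatorname{Re}z\ge w$, respectively.

As $\operatorname{Re}z\to-\infty$ in $S$, (9) gives $-zM(z)\to1$. If $w=\infty$, (10) gives $|M(z)|\to\infty$ as $\operatorname{Re}z\to+\infty$. Thus (7), together with (8) for finite $w$, shows that $\Lambda'(z)=O(1+|z|)$ in $S$. So $\psi$ has polynomial growth.

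Define

$$\theta(t)=\operatorname{Im}\Lambda(t+\mathrm jb),\qquad \kappa(t)=1/|M(t+\mathrm jb)|.$$

By Lemma 2, (10) and continuity in $\beta$,

$$0<\theta<\pi\quad(t\le0),\qquad |\theta-bt|<\pi/2\quad(0\le t\le w). \tag{11}$$

*Step 2:* We show that

$$\kappa(1-\cos\theta)\le b\theta\qquad\text{for }t\le w/2. \tag{12}$$

First let $t=-s\le0$, and write $1-\mathbb Ee^{(t+\mathrm jb)T}=u-\mathrm jv$ with $u,v$ real. Since $\cos by\le0$ on $[\frac34,\frac94]$,

$$u\ge\mathsf P(\tfrac34\le T\le\tfrac94)=e^{-9/32}-e^{-81/32}>2/3.$$

Splitting $v=\mathbb E[e^{-sT}\sin bT]$ at $T=3/2$ gives

$$e^{3s/2}v\ge\int_0^{3/2}y\Big(1-\frac{y^2}2\Big)\sin by\,dy-e^{-9/8}=\frac{\pi}{b^2}-\frac{\pi^3-6\pi}{2b^4}-e^{-9/8}>0.07.$$

By (9), $M(t+\mathrm jb)=(u-\mathrm jv)/(s-\mathrm jb)$, which has positive real part. Therefore

$$0<\theta<\frac\pi2,\qquad\kappa\le\frac32\sqrt{s^2+b^2},\qquad\kappa\sin\theta=\frac{bu-sv}{u^2+v^2}\le\frac{3b}2. \tag{13}$$

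Since $1-\cos\theta=\sin\theta\tan(\theta/2)$ and $\tan(\theta/2)\le2\theta/\pi$, (12) follows.

Now let $0\le t\le w/2$. We claim that

$$\theta\ge0,\qquad\kappa\le2.88. \tag{14}$$

This implies (12), because $\sup_{\theta>0}(1-\cos\theta)/\theta=0.7246\ldots<b/2.88$.

Put $\omega(y)=e^{ty-y^2/2}$. For $t\le3/4$, the integral of $\omega(y)\sin by$ over $[3,w]$ is nonnegative, as in (6). Also $\omega(y+\frac32)\le e^{3t/2-9/8}\omega(y)$ for $y\ge0$. Hence

$$\operatorname{Im}M(t+\mathrm jb)\ge\big(1-e^{3t/2-9/8}\big)\int_0^{3/2}e^{-y^2/2}\sin by\,dy\ge0. \tag{15}$$

Together with (11), this gives $\theta\ge0$ for $t\le3/4$. For $t\ge3/4$, (11) alone gives it. For the bound on $\kappa$, it suffices to show $|M(t+\mathrm jb)|>0.348$.

- Case 1: $0\le t\le1/4$. By Jensen's inequality, the integral in (15) is at least $\frac2b\exp\big(-\frac{\pi^2-4}{4b^2}\big)>0.68$. So $|M|>0.68(1-e^{-3/4})>0.358$.
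- Case 2: $1/4\le t\le5/4$. Integration by parts gives $J_b(t)\ge\phi(t)\sin(bt)/b\ge\phi(t)/(2b)$. By (10), $|M|\ge\frac1{2b}+\frac{0.043}{\phi(1/4)}>0.349$.
- Case 3: $5/4\le t\le w/2$. By (10), $|M|\ge0.086/\phi(5/4)>0.47$.

*Step 3: Positivity.* Put $h=1/M(t)$ and $\rho=\log(\kappa/h)>0$. Put $\epsilon=e^{tw-w^2/2}$, with $\epsilon=0$ if $w=\infty$. By (7), $\Lambda'(t)=t+h(1-\epsilon)$, and $\mathcal E(t)=t\rho+b\theta+U$, where

$$U=\operatorname{Re}\Lambda'(t+\mathrm jb)-\Lambda'(t)=\kappa\cos\theta-\kappa\epsilon\cos(bw-\theta)-h(1-\epsilon).$$

- Case 1: $t\le w/2$. Here $\epsilon\le1$, and $\kappa-h\ge\rho h$. Hence
$$U\ge-\kappa(1-\cos\theta)+(\kappa-h)(1-\epsilon)\ge-\kappa(1-\cos\theta)+\rho(\Lambda'(t)-t).$$
By (12), $\mathcal E(t)\ge\rho\Lambda'(t)>0$.

- Case 2: $w/2\le t\le w<\infty$. Here $\epsilon\ge1$, and $\theta\ge\pi/2$ by (11). By (8) and (14), $\kappa\le\kappa\epsilon=\kappa(w-t)\le2.88$. So $\mathcal E(t)>b\theta+\kappa\cos\theta-2.88$. If $\cos\theta\ge0$, the right side is at least $\pi b/2-2.88>0$. Otherwise it is at least $b\theta-2.88(1-\cos\theta)\ge0$.

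- Case 3: $t=w+s$ with $s\ge0$. By (8) and (13), $\theta(t)=bw-\theta(-s)\ge3\pi/2$, so $b\theta\ge\pi^2$. Since $|M'(-s+\mathrm jb)|\le\min(1,s^{-2})$, the same two relations give
$$U=\Lambda'(-s)-\operatorname{Re}\Lambda'(-s+\mathrm jb)\ge-\tfrac32\sqrt{s^2+b^2}\,\min(1,s^{-2})>-3.5.$$
Hence $\mathcal E(t)>0$. ∎

### B. From the Inequality to a Differential Operator

**Lemma 4.** *Let $\Psi$ be analytic and of polynomial growth in $S$, and real on the real axis. Suppose that $\mathcal E(t)=\Psi(t)-\operatorname{Re}\Psi(t+\mathrm jb)>0$ for all real $t$. Let $s_n$ be real numbers, indexed by a finite set of nonzero integers, with $s_n/(3n)\ge1$. Then $\prod_n(\partial-s_n)^2\,\Psi''>0$ on $\mathbb R$.*

*Proof:* Let $g$ be analytic and of polynomial growth in $|\operatorname{Im}z|\le b/2$. Apply the residue theorem to $g(t+z)/\sinh^2(3z/2)$ on this strip. It gives

$$g'(t)=\frac1{\mathrm jb}\int_{\mathbb R}\lambda(y)\Big[g\big(t+y+\tfrac{\mathrm jb}2\big)-g\big(t+y-\tfrac{\mathrm jb}2\big)\Big]dy,\qquad\lambda(y)=\tfrac34\operatorname{sech}^2\tfrac{3y}2.$$

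Use this first for $\Psi'$, and then for $\Psi(\cdot\pm\mathrm jb/2)$. We obtain

$$\Psi''(t)=\frac2{b^2}\,\mathbb E\,\mathcal E(t+V),$$

where $V$ has density $\lambda*\lambda$.

The logistic density $\lambda$ has characteristic function

$$\frac{\pi\tau/3}{\sinh(\pi\tau/3)}=\prod_{n\ge1}\Big(1+\frac{\tau^2}{9n^2}\Big)^{-1}.$$

Let $\eta$ be a standard exponential variable. Then $V$ is distributed as a sum of independent variables, with two copies of $\eta/(3n)$ for each nonzero integer $n$, summed symmetrically in $n$. Define $\mathsf T_nH(t)=\mathbb EH(t+\eta/(3n))$. Separating the summands that belong to our finite index set, we can write

$$\Psi''=\Big(\prod_n\mathsf T_n^2\Big)H,$$

where $H$ is positive, continuous and of polynomial growth.

The operators $\mathsf T_n$ commute, and $\partial\mathsf T_n=3n(\mathsf T_n-\mathrm{Id})$. Therefore

$$\Big(1-\frac\partial{s_n}\Big)\mathsf T_n=\Big(1-\frac{3n}{s_n}\Big)\mathsf T_n+\frac{3n}{s_n}\mathrm{Id}.$$

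The right side is a convex combination of operators that preserve positivity. Pairing each factor $1-\partial/s_n$ with one copy of $\mathsf T_n$ proves the lemma. ∎

### C. Counting the Mass Points

**Theorem 1.** *Suppose that every bin has width at least $3\sigma$. Then, for every $P>0$, the capacity-achieving input is unique and has at most $K$ mass points. Moreover, $C(P)$ is strictly concave in $P$.*

*Proof:* Put $t_k=x-q_k$, $\alpha_k=\log(R_{k+1}/R_k)$ and $\ell_k(t)=\Lambda_{w_{k+1}}(t)-\Lambda_{w_k}(-t)$. By (4) and (5),

$$f'(x)=2\gamma x-\sum_{k=1}^{K-1}\phi(t_k)\big[\ell_k(t_k)-\alpha_k\big]. \tag{16}$$

Differentiating gives

$$\frac{f''(x)}{\phi(x)}=\frac{2\gamma}{\phi(x)}+\sum_{k=1}^{K-1}e_k(x)\big[\Psi_k(t_k)-\alpha_kt_k\big],$$

where $\Psi_k(t)=t\ell_k(t)-\ell_k'(t)=\psi_{w_{k+1}}(t)+\psi_{w_k}(-t)$.

Apply $\mathcal L=\prod_{l=1}^{K-1}(\partial-q_l)^2$. It annihilates $t_ke_k(x)$, so the unknown constants $\alpha_k$ disappear. Since $1/\phi(x)=\int e^{xy-y^2/2}dy$,

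$$\mathcal L\frac{f''}{\phi}=2\gamma\int_{\mathbb R}\prod_l(y-q_l)^2e^{xy-y^2/2}dy+\sum_ke_k(x)\Big[\prod_{l\ne k}\big(\partial-(q_l-q_k)\big)^2\Psi_k''\Big](t_k).$$

The first term is nonnegative. By Lemma 3, each $\Psi_k$ meets the hypotheses of Lemma 4. The assumption on the widths allows the choice $s_{l-k}=q_l-q_k$. Hence every term of the sum is positive, and $\mathcal L(f''/\phi)$ has no real zero.

Suppose that $\mathcal Z$ contained $K+1$ points. Then $f'$ would vanish at each of them and between consecutive ones, so $f''$ would have at least $2K$ distinct zeros. By Rolle's theorem, each factor $\partial-q_l=e^{q_lx}\,\partial\,e^{-q_lx}$ lowers the number of zeros by at most one. This would leave $\mathcal L(f''/\phi)$ with at least two zeros, a contradiction. So $|\mathcal Z|\le K$, and Lemma 1 proves the first claim.

Next we show that $\gamma>0$. Since $C(P)>0$, the input $F^*$ has at least two mass points. Let $\bar x$ be the largest. Each $\ell_k$ is strictly increasing, and $e^{\alpha_k}$ is a weighted average of $e^{\ell_k(x-q_k)}$ over the mass points $x$. So every bracket in (16) is positive at $\bar x$, and $f'(\bar x)=0$ forces $\gamma>0$.

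Finally, suppose that the concave function $C$ is affine near $P$. By (3), $C(P')\le C(P)+\gamma(P'-P)$ for all $P'$, so equality holds for some $P'<P$. By (3) again, an optimal input for $P'$ is supported on $\mathcal Z$ and has output distribution $R$. By Lemma 1 it equals $F^*$. Then $C(P')=C(P)$, which contradicts $\gamma>0$. ∎

The bound $K$ is sharp for every $K$. Uniform $K$-PAM with midpoint thresholds and large spacing has mutual information above $\log(K-1)$, which no input with fewer than $K$ points can reach.

Theorem 1 also sharpens [4, Theorem 1]. That result shows that, at every SNR, a threshold quantizer maximizes capacity among all one-bit quantizers. The best one-bit system therefore uses a binary input, where [4] allows three points.

## IV. A Bound Independent of the Number of Bins

We now allow arbitrary bin widths, and assume only that the thresholds lie in $[-A,A]$, with $A\ge1$. Write $q=q_{K-1}$. All implied constants in this section are absolute.

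### A. Confining the Mass Points

**Lemma 5.** *We have $\gamma\le1/2$, and for all real $x$,*

$$\sum_iW_i(x)\Big|\log\frac{W_i(x)}{R_i}\Big|\le4A+\gamma x^2. \tag{17}$$

*At most two points of $\mathcal Z$ lie outside $[-24A,24A]$.*

*Proof:* Taking $x=0$ in (2) gives $\gamma P\le C(P)\le\frac12\log(1+P)\le P/2$.

For any output distribution $R'$, we have $I(F)\le\sup_xD(W(x)\|R')$. Choosing $R'_i$ proportional to $\sup_xW_i(x)$ gives

$$C(P)\le\log\sum_i\sup_xW_i(x)\le\log(2+A).$$

The negative terms of $d(x)$ sum to at least $-1$. So the left side of (17) is at most $d(x)+2$, and (17) follows from (2).

Let $x=q+t$ with $t\ge2$. By (4),

$$f''=2\gamma-\sum_iW_i''\log\frac{W_i}{R_i}-\sum_i\frac{(W_i')^2}{W_i}.$$

For $u\ge0$ we have $\phi(t+u)=e^{-t^2/2-tu}\phi(u)$ and $(t+u)^2e^{-tu}\le t^2$. Hence, for $i<K$,

$$W_i(x)\le e^{-t^2/2}W_i(q),\qquad0\le W_i''(x)\le t^2e^{-t^2/2}W_i(q).$$

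Also $\sum_{i<K}W_i''(x)=t\phi(t)=-W_K''(x)$. Using (17) at $q$, we get

$$-\sum_{i<K}W_i''(x)\log\frac{W_i(x)}{R_i}\ge\frac{t^3}2\phi(t)-t^2e^{-t^2/2}(4A+\gamma A^2).$$

The corresponding term for $i=K$ is at least $-t\phi(t)$, since $W_K(x)\ge1/2$. The Cauchy–Schwarz inequality, applied to the bins $i<K$, gives

$$\sum_i\frac{(W_i')^2}{W_i}\le\int_t^\infty y^2\phi(y)\,dy+2\phi(t)^2\le2t\phi(t).$$

Altogether,

$$f''(x)\ge\gamma\big(2-A^2t^2e^{-t^2/2}\big)+t\phi(t)\big(t^2/2-11At-3\big).$$

This is positive for $t\ge23A$. So $f$ is strictly convex and nonnegative on $[24A,\infty)$, and it has at most one zero there. The left half-line is symmetric. ∎

### B. Counting the Remaining Mass Points

**Theorem 2.** *There are absolute constants $c_0,c>0$ with the following property. Let the thresholds lie in $[-A\sigma,A\sigma]$, with $A\ge1$. Let $\nu$ be the number of bins wider than $c_0\sigma/A$, including the two outer bins. Then, for every $P>0$, every capacity-achieving input has at most $c\,\nu A^2$ mass points. If $K\ge c\,\nu A^2$, that input is unique.*

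Since $\nu\le2+2A^2/c_0$, the bound is $O(A^4)$ for every quantizer. For a uniform quantizer with $K\ge2+2A^2/c_0$, we have $\nu=2$, and the bound is $O(A^2)$.

*Proof:* By Lemma 1, it suffices to show $|\mathcal Z|=O(\nu A^2)$.

*Step 1: A reference point.* The entire function $1-Q(z)$ has order at most two and is not the exponential of a polynomial. By Hadamard's theorem it has a zero, and we fix one, $\zeta^*$. This zero is simple because $\phi$ never vanishes, and $\operatorname{Re}\zeta^*>0$ by Lemma 2.

Thus $\zeta_0=q+\zeta^*$ is a simple zero of $W_K$. By Lemma 2, the zeros of $W_1,\dots,W_{K-1}$ have real part below $q$. So all zeros $\zeta\ne\zeta_0$ of $W_1,\dots,W_K$ are separated from $\zeta_0$ by an absolute constant. They therefore satisfy

$$|\zeta-q|=O(|\zeta-\zeta_0|). \tag{18}$$

Put $r=(25+|\zeta^*|)A$. The disc $|z-\zeta_0|\le r$ contains $[-24A,24A]$. On the disc $\mathcal D=\{|z-\zeta_0|<4r\}$, both $|z|$ and $|z-q|$ are at most $5r$. Call a bin *narrow* if $w_i\le1/(10r)$, and *wide* otherwise. This defines $c_0$.

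*Step 2: Zeros of the transition probabilities.* For $s\ge A$,

$$\sum_i\ \sum_{W_i(\zeta)=0}\log^+\frac s{|\zeta-q|}=O(s^2), \tag{19}$$

where zeros are counted with multiplicity. To see this, use Jensen's formula centered at $q$. A finite bin contributes at most $w_is$, by (5) and the bound $|M_w(u+z)|\le e^{w|z|}M_w(u)$ for real $u$. The finite widths sum to at most $2A$. Each outer bin contributes $O(s^2)$, because $|W_i(z)|\le e^{(\operatorname{Im}z)^2/2}$ and $W_i(q)\ge Q(2A)$.

In particular, the $W_i$ together have $O(A^2)$ zeros within $10r$ of $q$. We can therefore choose a circle $\Gamma=\{|z-\zeta_0|=r'\}$, with $2r\le r'\le3r$, at distance at least $2\delta$ from all zeros. Here $\delta$ is a small absolute constant divided by $A$.

We use Landau's lemma [13, §3.9, Lemma α]. It states that if $g$ is analytic on $|z-q|\le s$ and $|g/g(q)|<e^B$ there, with $B>1$, then

$$\frac{g'(z)}{g(z)}=\sum_{g(\zeta)=0,\ |\zeta-q|\le s/2}\frac1{z-\zeta}+O(B/s)\qquad\text{for }|z-q|\le s/4.$$

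For a wide bin, $W_i(q)\ge e^{-O(A^2)}$, so we may take $g=W_i$, $s=20r$ and $B=O(A^2)$. This gives

$$W_i'/W_i=O(A^3)\qquad\text{within distance }\delta\text{ of }\Gamma. \tag{20}$$

*Step 3: The narrow bins.* Let bin $i$ be narrow, and let $z\in\mathcal D$. By (5), $W_i(z)/W_i(0)$ equals $e^{q_{i-1}z-z^2/2}$ times a weighted average of $e^{zy}$ over $0\le y\le w_i$. Since $|zy|\le1/2$, this average is within $2/3$ of $1$. Thus $\log(W_i/R_i)$ continues analytically to $\mathcal D$, where it equals $\log(W_i(0)/R_i)+O(A^2)$. Also $|W_i'(z)|\le e^{O(A^2)}W_i(0)$, by (1).

By Lemma 5, with $x=0$ in (17), the function

$$g_0(z)=\frac1{\phi(z)}\Big[2\gamma z-\sum_{i\text{ narrow}}W_i'(z)\log\frac{W_i(z)}{R_i}\Big]$$

is analytic and bounded by $e^{O(A^2)}$ on $\mathcal D$. The bound does not depend on the number of narrow bins.

*Step 4: The wide bins.* Let $\mathcal K$ index the finite endpoints of the wide bins, and put $m=|\mathcal K|$. Then $1\le m\le2\nu=O(A^2)$. With the convention $e_0=e_K=0$, (4) reads

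$$\frac{f'}\phi=g_0+\sum_{i\text{ wide}}(e_i-e_{i-1})\log\frac{W_i}{R_i}.$$

Define $G=\prod_{l\in\mathcal K}(\partial-q_l)(f'/\phi)$. If $q_k$ is a finite endpoint of the wide bin $i$, then

$$\prod_{l\in\mathcal K}(\partial-q_l)\Big[e_k\log\frac{W_i}{R_i}\Big]=e_k\prod_{l\in\mathcal K\setminus\{k\}}(\partial+q_k-q_l)\frac{W_i'}{W_i}.$$

The logarithm has disappeared, so $G$ is meromorphic on $\mathcal D$. Its poles lie among the zeros of the $W_i$ and have order at most $m$.

Only bin $K$ contributes a singularity at $\zeta_0$. The pole there has order exactly $m$, and its leading coefficient $a$ satisfies

$$|a|=(m-1)!\,|e_{K-1}(\zeta_0)|\ge e^{-O(A^2)}.$$

To bound $G$ on $\Gamma$, apply Cauchy's estimate to each first-order factor, shrinking the neighborhood of $\Gamma$ by $\delta/m$ each time. Each factor multiplies the bound by at most $2A+m/\delta=O(A^3)$. Step 3 and (20) then give

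$$\max_\Gamma\log|G|\le O(A^2+m\log 2A).$$

*Step 5: The count.* Let $n$ be the number of zeros of $G$ in $|z-\zeta_0|\le r$. Jensen's formula for meromorphic functions, on the circle $\Gamma$, gives

$$n\log2\le\max_\Gamma\log|G|-\log|a|+m\log r'+m\sum_{\zeta\ne\zeta_0}\log^+\frac{r'}{|\zeta-\zeta_0|},$$

where the sum runs over the zeros of the $W_i$. By (18) and (19), that sum is $O(A^2)$. Hence $n=O(mA^2)$.

By Rolle's theorem, $f'$ has at most $n+m$ zeros in $[-24A,24A]$. Lemma 5 now gives $|\mathcal Z|\le n+m+2=O(\nu A^2)$. ∎

## V. Conclusions

The extra mass point in the bound $K+1$ is unnecessary when the bins are at least $3\sigma$ wide, and the optimal input is then unique. For an arbitrary quantizer, the dynamic range alone limits the size of every optimal constellation. In particular, for each fixed range, the conjecture of [1] and uniqueness both hold for all sufficiently large $K$.

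We have not proved the conjecture for quantizers that have a bin narrower than $3\sigma$ and also have $K<c\,\nu A^2$. The constant $3$ was chosen to keep the estimates elementary. The method of Section III cannot lower it to zero, because a threshold spacing $\Delta$ calls for a zero-free strip of half-width $2\pi/\Delta$, while $1-Q(z)$ has complex zeros. Is the optimal input unique, with at most $K$ mass points, for every quantizer? Does the bound $O(A^2)$ hold for every quantizer as well?
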